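# Periodic eigendecomposition with guaranteed forward accuracy in time nearly linear in the period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic eigendecomposition asks for the Floquet multipliers of a product of $m$ matrices of order $n$, and for the Floquet vectors at all $m$ points of the cycle. The algorithm of Ding and Cvitanović works in fixed precision and has no error bound. The known methods that bound the forward error for every input take time at least quadratic in $m$. We give a deterministic algorithm that bounds the forward error and is nearly linear in $m$. For integer factors with $\tau$-bit entries, it computes every multiplier to relative error $2^{-b}$, and every Floquet subspace at every point to error $2^{-b}$, in $\tilde O(mn^3(n^2\tau+b))$ bit operations. The multipliers may be clustered, multiple or defective, and the factors may be singular. The term $n^2\tau$ drops to $n\tau$ for simple multipliers. With randomization it drops to $\tau$ when the spectral condition numbers are at most exponential in $m\tau$. The main ingredient is a recursion that carries a subspace along the orbit and allots to each segment only the precision that the segment destroys.

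## 1. Introduction

The local geometry of a chaotic flow near a periodic orbit is described by the Floquet multipliers of the orbit and by the invariant directions attached to its points. In dissipative systems the multipliers spread over thousands of orders of magnitude, so the monodromy matrix is stored as a product of $m$ short-time Jacobians. Two families of algorithms work with such a product. Those of the first are iterative and use a fixed number of digits. They include the periodic eigendecomposition of Ding and Cvitanović [10]. Their cost per sweep is linear in $m$, but they do not guarantee that the answer is close to the exact one. Those of the second multiply the factors exactly and treat the product by computer algebra. They give such a guarantee, but they handle numbers of length proportional to $m$ at each of $m$ points.

In this paper we obtain the guarantee of the second family at a cost that is linear in $m$ up to logarithms. The algorithm has two stages. The first finds the Floquet subspaces at one point of the orbit to very high precision. The second carries them to all other points by repeated bisection of the orbit. A segment can amplify an error by no more than the factor by which it contracts volumes in the subspace. These factors multiply along the orbit, and their product is known from the multiplier. The precision needed for the whole orbit can therefore be divided between its two halves, and each half need not receive all of it.

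Sect. 2 recalls the setting and earlier work. Sect. 3 states the result and explains why a fixed precision does not give it. The two stages occupy sects. 4 and 5, and sect. 6 completes the error and cost analysis. Sect. 7 discusses the Kuramoto–Sivashinsky system. The paper is theoretical and reports no computations.

## 2. Background and existing algorithms

### 2.1. Linear stability

Cut a periodic orbit into $m$ pieces with Jacobians $J_1,\dots,J_m$. The monodromy matrix at the $k$th point is
$$
J^{(k)}=J_k\cdots J_1J_m\cdots J_{k+1},\qquad P=J^{(0)}=J^{(m)} .
$$
All these matrices have the same characteristic polynomial $\chi$, whose roots are the Floquet multipliers. A multiplier $\Lambda$ of multiplicity $g$ has the $g$-dimensional *Floquet subspace*
$$
E_k(\Lambda)=\ker (J^{(k)}-\Lambda)^n .
$$
For $g=1$ this is the line of the Floquet vector. If $J^{(k)}$ is diagonalizable, as is assumed in [10], it is the eigenspace.

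Since $J^{(k)}J_k=J_kJ^{(k-1)}$, the factor $J_k$ maps $E_{k-1}(\Lambda)$ into $E_k(\Lambda)$. For $\Lambda\ne0$ this map is a bijection, because the composition around the cycle is invertible on $E_0(\Lambda)$.

### 2.2. Algorithms in fixed precision

The periodic QR algorithm [4, 16] triangularizes all the factors by orthogonal changes of basis. Ding and Cvitanović use either this algorithm or repeated QR sweeps [2]. They then extract the vectors by backward iteration [11] or from periodic Sylvester equations [12]. The speed of their iterations depends on the ratios of the multipliers, and they leave error analysis aside. Krylov versions compute the dominant part of the spectrum of large problems [15, 20]. Interval methods validate the Floquet data of individual differential equations a posteriori [6].

For a single matrix there are now algorithms with proved convergence [1, 7]. Their guarantee is a small *backward* error: the output is exact for a nearby input.

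### 2.3. Algorithms with a forward error bound

A *forward* error bound compares the output with the exact answer for the given input. For one integer matrix with $a$-bit entries, polynomial time was first achieved by Cai [5]. The best published bound we know is due to Dey, Kannan, Ryder and Srivastava [9]. They approximate a Jordan form to $b$ bits in $\tilde O(n^{\omega+3}a+n^4a^2+n^\omega b)$ expected bit operations, where $\omega$ is the exponent of matrix multiplication.

For a monodromy matrix, $a$ is proportional to $m$, so this bound is quadratic in $m$ at a single point. Removing the term $a^2$ would not settle the periodic problem. Writing down all the $J^{(k)}$ already takes order $m^2$ bits. So does moving one vector around the orbit step by step with the precision it may need.

Our second stage borrows the product tree, traversed downwards with decreasing precision, from fast continued fraction algorithms [18] and remainder trees [3, 8]. What we add is the rule that divides the precision according to the volume lost by an invariant subspace, and the resulting bound for the periodic problem. The first stage is assembled from known tools.

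## 3. Description of the problem

The input consists of $J_1,\dots,J_m\in\mathbb Z^{n\times n}$, $n\ge2$, with entries of modulus at most $2^\tau$, and an accuracy $b$, where $\tau,b\ge1$. Floating-point factors take this form after multiplication by powers of two, which does not change the Floquet subspaces.

We count bit operations, using fast integer multiplication. The symbol $\tilde O$ hides powers of the logarithms of the parameters, $\log$ is to base 2, and $\|\cdot\|$ is the spectral norm. Errors of matrices are measured in the Frobenius norm. We normalize by
$$
s=\tau+\lceil\log n\rceil,\qquad a=ms,\qquad A_k=2^{-s}J_k,\qquad A=A_m\cdots A_1=2^{-a}P .
$$
Then $\|A_k\|\le1$, and the eigenvalues $\lambda=2^{-a}\Lambda$ of $A$ lie in the closed unit disc. We write $g_\lambda$ for the multiplicity and $\Pi_\lambda$ for the spectral projector.

**Theorem 1.** *There is a deterministic algorithm that returns, for every input:*

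1. *each distinct multiplier $\Lambda$ with error at most $2^{-b}|\Lambda|$, its exact multiplicity, and whether it is real;*
2. *for each $\Lambda$ and $0\le k<m$, a matrix within $2^{-b}$ of an orthonormal basis $W_k$ of $E_k(\Lambda)$;*
3. *for each $\Lambda\neq0$ and $1\le k\le m$, a matrix within $2^{-b}\|T_k\|$ of the local expansion matrix $T_k$, defined by $J_kW_{k-1}=W_{k\bmod m}T_k$.*

*Its cost is as follows.*

*(a) For every input, $\tilde O(mn^3(n^2\tau+b))$.*

*(b) If the multipliers are simple, $\tilde O(mn^3(n\tau+b))$.*

*(c) Suppose the multipliers are simple and we are given an integer $p\ge a$ such that*
$$
|\lambda|\ge2^{-p},\qquad |\lambda-\lambda'|\ge2^{-p},\qquad \|\Pi_\lambda\|\le2^p \tag{1}
$$
*for all eigenvalues $\lambda\ne\lambda'$ of $A$. Then a randomized variant, with any fixed positive failure probability, costs $\tilde O(mn^3(\tau+b)+n^3p)$.*

The input has order $mn^2\tau$ bits and the output has order $mn^2b$ bits. Hence the dependence on each of $m$, $\tau$ and $b$ is optimal up to logarithms. For $p=O(a)$, the cost in (c) is, up to logarithms, that of a single QR sweep with $\tau+b$ bits.

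**Why a backward error bound is not enough.** Let $m=3r$ and $N=2^\tau$. Take $J_k=\operatorname{diag}(N,1)$ for $k\le r$ and $J_k=\operatorname{diag}(1,N)$ for $k>r$. The multipliers $N^r$ and $N^{2r}$ are far apart, the Floquet vectors are the coordinate vectors at every point, and (1) holds with $p=a$.

Put $\eta=N^{1-r}$ in position $(1,2)$ of $J_1$. The leading Floquet vector at the base point becomes $(x,1)^\top$ with $x>0$. At the point $r$ it is $(N^rx+\eta N^{r-1},\,1)^\top$. A relative change of $2^{-m\tau/3}$ in one factor has turned it by more than $45^\circ$.

Alternatively, put $\eta=N^{1-r/2}$ in position $(1,2)$ of $J_1$ and in position $(2,1)$ of $J_{r+1}$. The determinant of $P$ is unchanged and the trace becomes $N^r+2N^{2r}$, so the leading multiplier more than doubles.

Thus a backward error bound certifies forward accuracy on this input only if it is as small as $2^{-\Omega(m\tau)}$. One sweep at that precision costs $\Omega(m^2\tau)$.

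**Orthonormalization.** For an $n\times g$ matrix $X$ of rank $g$, write $X=Q(X)R(X)$, where $Q(X)$ has orthonormal columns and $R(X)$ is upper triangular with positive diagonal. Put $\operatorname{vol}X=\det R(X)$, the product of the singular values of $X$. We need a standard perturbation bound (compare [19]).

**Lemma 2.** *If $\|\Delta\|_F\le\varepsilon\,\sigma_{\min}(X)$ with $\varepsilon\le\frac12$, then*
$$
\|Q(X+\Delta)-Q(X)\|_F\le3\varepsilon,\qquad \|R(X+\Delta)-R(X)\|_F\le4\varepsilon\|X\|,\qquad
\Big|\log\frac{\operatorname{vol}(X+\Delta)}{\operatorname{vol}X}\Big|\le3\sqrt g\,\varepsilon .
$$

*Proof.* Differentiate $X+t\Delta=QR$ for $0\le t\le1$. The matrix $F=\Delta R^{-1}=\dot Q+Q\dot RR^{-1}$ has $\|F\|_F\le2\varepsilon$. Now $Q^*\dot Q$ is skew-Hermitian, and $\dot RR^{-1}$ is upper triangular with real diagonal. Therefore $\|Q^*\dot Q\|_F\le\sqrt2\|Q^*F\|_F$. Also $(I-QQ^*)\dot Q=(I-QQ^*)F$, so $\|\dot Q\|_F\le\sqrt2\|F\|_F<3\varepsilon$. This gives the first bound.

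The second follows from $R=Q^*(X+t\Delta)$. The third follows from $\frac{d}{dt}\ln\det R=\operatorname{Re}\operatorname{tr}Q^*F$ and $2/\ln2<3$. ∎

We also use the backward stability of Householder QR [13, ch. 19]. Let $\|X\|\le n$ and $0<\eta<1$. Then $O(ng^2)$ operations with $O(\log(n/\eta))$ bits produce $\hat Q,\hat R$ such that
$$
X+\Delta=Q\hat R,\qquad Q^*Q=I,\qquad \|\Delta\|_F\le\eta,\qquad \|\hat Q-Q\|_F\le\eta \tag{2}
$$
for some $Q$ and $\Delta$, with the diagonal of $\hat R$ nonnegative. The analogous statements hold with column pivoting, and for Givens rotations, Hessenberg reduction and back substitution [13, chs. 8, 19]. We round intermediate matrices to $O(\log(n/\eta))$ binary places, which keeps exponents short.

## 4. Stage 1: Floquet subspaces at one point

### 4.1. The multipliers

Bisect the index interval $[0,m]$ recursively, splitting $[i,j]$ at $\lceil(i+j)/2\rceil$. At each node, compute exactly
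$$
S_{ij}=A_j\cdots A_{i+1}.
$$
Its entries have $O((j-i)s)$ bits, so the whole *product tree* costs $\tilde O(n^3a)$. Its root is $A$.

For each distinct eigenvalue $\lambda$ define
$$
q_\lambda(x)=\prod_{\lambda'\ne\lambda}\Big(\frac{x-\lambda'}2\Big)^{g_{\lambda'}},\qquad
D_\lambda=-g_\lambda\log|q_\lambda(\lambda)|,\qquad
L_\lambda=-g_\lambda\log|\lambda|\quad(\lambda\ne0).
$$
The numbers $D_\lambda$ and $L_\lambda$ are nonnegative. They will be the numbers of bits lost in stage 1 and in stage 2. We bound their sums by the usual discriminant argument of root isolation (compare [17]).

**Lemma 3.** $\ \sum_{\lambda\ne0}L_\lambda\le na\ $ *and* $\ \sum_\lambda D_\lambda\le n^2(a+1)$.

*Proof.* The products $\prod_{\Lambda\ne0}\Lambda^{g_\lambda}$ and $\prod_{\Lambda\ne\Lambda'}(\Lambda-\Lambda')^{g_\lambda g_{\lambda'}}$, the second over ordered pairs, are nonzero algebraic integers. They are fixed by the Galois group of $\chi$, so they are rational integers and have modulus at least one. Substitute $\Lambda=2^a\lambda$ and take logarithms. ∎

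In particular, nonzero eigenvalues have $|\lambda|\ge2^{-na}$, and distinct eigenvalues are at least $2^{-n^2(a+1)}$ apart.

We use two published algorithms, both deterministic.

* Zhou, Labahn and Storjohann [21] invert a nonsingular $n\times n$ polynomial matrix of degree one over a field in $\tilde O(n^3)$ field operations.
* Mehlhorn, Sagraloff and Wang [17] find all roots of an integer polynomial of degree $n$ with $c$-bit coefficients to error $2^{-\kappa}$, with their multiplicities, in $\tilde O(n^3+n^2c+n\kappa)$ bit operations.

Apply the first to $I-xP$ modulo $O(na)$ primes of $O(\log(na))$ bits, and expand the inverse as $\sum_l x^lP^l$ up to order $n$. Chinese remaindering then gives $P,P^2,\dots,P^n$ exactly, at total cost $\tilde O(n^4a)$. Their traces give $\chi$ by Newton's identities. Its coefficients have $O(na)$ bits.

Apply the second algorithm to $\chi$ with $\kappa$ a sufficiently large constant times $n^2a+b$. By the two lower bounds above, this gives item 1 of Theorem 1. It also gives integers
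$$
\hat D_\lambda\in[D_\lambda,D_\lambda+2],\qquad \hat L_\lambda\in[L_\lambda,L_\lambda+2].
$$
The cost so far is $\tilde O(n^4a+n^2b)$.

### 4.2. The subspaces

Fix $\lambda$, drop it from the notation, and let $M=q(A)$. This matrix annihilates the other generalized eigenspaces. On $E_0(\Lambda)$ it has the single eigenvalue $q(\lambda)\ne0$. So it has rank $g$ and range $E_0(\Lambda)$. Clearly $\|M\|\le1$, and Weyl's inequality between eigenvalues and singular values gives
$$
\sigma_1(M)\cdots\sigma_g(M)\ge|q(\lambda)|^g=2^{-D}. \tag{3}
$$

The coefficients of each linear factor of $q$ have absolute sum at most one, and the entries of $A^l$ have modulus at most one. Hence the coefficients of $q$ can be found in $O(n^2)$ operations with a loss of only $O(\log n)$ bits. From the table of powers, each entry of $M$ then takes $O(n)$ operations, with the same loss.

We look for a matrix $X$ made of $g$ columns of $M$ such that
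$$
\sigma_{\min}(X)\ge2^{-D}(8n)^{-g}. \tag{4}
$$

**Simple multipliers.** Here $\operatorname{tr}M=q(\lambda)$, so some diagonal entry has modulus at least $2^{-D}/n$. Compute the diagonal with entrywise error at most $2^{-\hat D}/(4n)$, and choose the column with the largest computed entry. Its norm is at least $2^{-D}/(2n)$. The cost is $\tilde O(n^2(D+1))$.

**Multiple multipliers.** Compute all of $M$ and perform $g$ steps of Householder QR with column pivoting. Keep the total backward error below $\eta=2^{-\hat D}(8n)^{-g}$.

After $r<g$ steps, the trailing block has norm at least $\sigma_{r+1}(M)-\eta$. This is at least $\sigma_{r+1}(M)/2$, because (3) implies $\sigma_g(M)\ge2^{-D}$. Allowing a factor two for rounding, the next pivot is at least $\sigma_{r+1}(M)/(4\sqrt n)$.

The leading $g\times g$ triangle therefore has determinant of modulus at least $2^{-D}(4\sqrt n)^{-g}$, and norm at most 2. Its least singular value is at least $2\cdot2^{-D}(8n)^{-g}$. Subtracting $\eta$ gives (4) for the chosen columns. The cost is $\tilde O(n^3(D+g))$.

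In both cases $W_0=Q(X)$ is an orthonormal basis of $E_0(\Lambda)$, and it is real if $\Lambda$ is real. Let $t=O(n^2a+b)$. By (2), (4) and Lemma 2, we obtain $W_0$ to error $2^{-t}$ by evaluating and factoring $X$ with $O(t+D+g\log n)$ bits. This costs
$$
\tilde O\big(n^2g\,(t+D+g)\big). \tag{5}
$$

### 4.3. A faster method under condition (1)

Suppose that (1) holds. We show that unit eigenvectors for all $\lambda$ can be computed to error $2^{-t}$ at cost $\tilde O(n^3(p+t))$.

Kaltofen and Villard [14] compute the characteristic polynomial of an integer matrix with $a$-bit entries in $\tilde O(n^{2.7}a)$ bit operations, by a Monte Carlo method. Checking the answer modulo a random prime, and repeating if necessary, reduces the failure probability to any fixed level. We find the roots of $\chi$ to $O(p+t)$ bits by [17]. No table of powers is needed. The vectors come from one step of inverse iteration.

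Choose $\eta$ with $\log(1/\eta)=t+2p+O(\log n)$. Reduce $A$ to Hessenberg form once. For each $\lambda$, Givens rotations then give in $O(n^2)$ operations a triangular matrix $R$ with
$$
\|A-\lambda-U'RU^*\|\le\eta ,
$$
where $U$ and $U'$ are unitary. A perturbation within this tolerance makes the diagonal of $R$ nonzero. Since $A-\lambda$ is singular, some unit vector $u$ has $\|u^*R\|\le\eta$.

Draw $y\in\{\pm1\}^n$ uniformly. Then $\mathbb E|u^*y|^2=1$ and $\mathbb E|u^*y|^4\le3$. By the Paley–Zygmund inequality, $|u^*y|\ge\frac12$ with probability at least $\frac3{16}$. Back substitution gives $x$ with $(R+F)x=y$ and $\|F\|\le\eta$, so on this event $\|x\|\ge1/(4\eta)$. We repeat until the computed norm exceeds $1/(5\eta)$. With any fixed confidence, $O(\log n)$ trials per eigenvalue suffice.

An accepted $x$ has $\|x\|\ge1/(6\eta)$. So $z=Ux/\|x\|$ satisfies $\|(A-\lambda)z\|\le8\sqrt n\,\eta$. Finally,
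$$
z-\Pi_\lambda z=\sum_{\lambda'\ne\lambda}\frac{\Pi_{\lambda'}}{\lambda'-\lambda}\,(A-\lambda)z
$$
has norm at most $8n^{3/2}2^{2p}\eta$, by (1). Thus $z$ is within twice this distance of a unit eigenvector, as required.

## 5. Stage 2: transport along the orbit

### 5.1. Loss of volume

Let $Y_0$ be an $n\times g$ matrix with orthonormal columns such that $AY_0$ has rank $g$. Define the exact frames and triangular factors by
$$
Y_k=Q(A_kY_{k-1}),\qquad R_k=R(A_kY_{k-1}),\qquad 1\le k\le m .
$$
Then $S_{ij}Y_i=Y_jR_j\cdots R_{i+1}$. By uniqueness of the QR factorization, $Y_j=Q(S_{ij}Y_i)$, so one multiplication crosses a whole segment.

The *loss* of the segment $[i,j]$ is
$$
\ell(i,j)=-\log\operatorname{vol}(S_{ij}Y_i)=-\sum_{i<k\le j}\log\det R_k .
$$
All singular values of $S_{ij}Y_i$ are at most one, so the least of them is at least their product. Hence, for $i\le k\le j$,
$$
\ell(i,j)\ge0,\qquad \ell(i,j)=\ell(i,k)+\ell(k,j),\qquad \sigma_{\min}(S_{ij}Y_i)\ge2^{-\ell(i,j)} . \tag{6}
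$$
By Lemma 2, crossing a segment consumes at most $\ell(i,j)+O(1)$ bits of accuracy. The loss may be distributed very unevenly along the orbit, and the distribution is not known in advance. The recursion below measures it as it proceeds.

### 5.2. The recursion

Put
$$
h_0=b+5\lceil\log m\rceil+\lceil\log n\rceil+5 .
$$
A call receives a node $[i,j]$ of the product tree, an approximation $\tilde Y$ of $Y_i$, an integer $B$ called its *budget*, and a number $h$ of guard bits. The root call has $h=h_0$.

**Transport**$(i,j,\tilde Y,B,h)$

1. Put $k=\lceil(i+j)/2\rceil$ and $\eta=2^{-B-h}$. Form $S_{ik}\tilde Y$ and compute its factors $\hat Q,\hat R$ with tolerance $\eta$ in (2).
2. If $j=i+1$, output $\hat Q$ and $\hat R$ as the approximations of $Y_j$ and $R_j$, and return.
3. Compute $y$ within $\frac14$ of $-\log\det\hat R$. Put
$$
\beta=\lceil y+\tfrac12\rceil,\qquad B_1=\min(B,\beta),\qquad B_2=B-B_1+2 .
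$$
4. Round $\tilde Y$ with error at most $2^{-B_1-h}$, and call **Transport**$(i,k,\tilde Y,B_1,h-5)$.
5. Round $\hat Q$ with error at most $2^{-B_2-h}$, and call **Transport**$(k,j,\hat Q,B_2,h-5)$.

**Theorem 4.** *Let $B_0\ge\ell(0,m)$ be an integer. Let $\tilde Y_0$ have $O(B_0+h_0)$-bit entries and be within $2^{-B_0-h_0}$ of $Y_0$. Then* **Transport**$(0,m,\tilde Y_0,B_0,h_0)$ *computes every $Y_k$ to error $2^{-b}$ and every $R_k$ to error $2^{-b}\|R_k\|$. Given the product tree, it costs*
$$
\tilde O\big(n^2g\,(B_0+m(s+b))\big).
$$

*Proof.* The tree has depth $\lceil\log m\rceil$, so $h\ge b+\log n+5$ in every call. We show by induction that every call satisfies
$$
B\ge\ell(i,j),\qquad \|\tilde Y-Y_i\|_F\le2^{-B-h}. \tag{7}
$$
The root call does so by hypothesis. Assume (7) for some call, and write $X=S_{ik}Y_i$ and $\ell=\ell(i,k)$. By (6), $\ell\le B$.

*The factorization.* By (7) and (2), $\hat R$ is the exact triangular factor of a matrix $X+\Delta$ with $\|\Delta\|_F\le2\eta$. By (6), Lemma 2 applies with $\varepsilon=2^{\ell+1}\eta\le2^{1-h}$. It gives
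$$
\|\hat Q-Y_k\|_F\le 3\varepsilon+\eta\le7\cdot2^{\ell-B-h}, \tag{8}
$$
$$
\|\hat R-R(X)\|_F\le2^{3-h}\|X\|,\qquad |\log\det\hat R+\ell|\le6\sqrt n\,2^{-h}\le\tfrac14 .
$$
At a leaf we have $k=j$ and $R(X)=R_j$. The first two bounds then give the claimed accuracy.

*The budgets.* At an internal node, the third bound gives $|y-\ell|\le\frac12$. Hence $\ell\le\beta\le\ell+2$. It follows that $B_1\ge\ell(i,k)$ and, by additivity,
$$
B_2\ge B-\beta+2\ge B-\ell\ge\ell(k,j).
$$

*The frames passed down.* Since $B_1\le B$, the left call receives a frame with error at most $2\cdot2^{-B_1-h}$. Since $\ell\le B_1$, the bound (8) is at most $7\cdot2^{B_1-B-h}=28\cdot2^{-B_2-h}$. After rounding, the right call receives a frame with error at most $29\cdot2^{-B_2-h}$. Both constants are less than $2^5$, so (7) holds in both calls.

*The cost.* A call works with numbers of $O((j-i)s+B+h)$ bits and performs $O(n^2g)$ operations on them. At any one depth there are at most $m$ calls, and their segments have total length at most $m$. We have $B_1+B_2=B+2$, and there are fewer than $m$ internal nodes. So the budgets at one depth add up to at most $B_0+2m$. Each depth therefore costs $\tilde O(n^2g(ms+B_0+mh_0))$, and there are $\lceil\log m\rceil+1$ depths. ∎

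The proof uses neither periodicity nor invertibility of the factors, and it needs no spectral gap.

## 6. Computational complexity and error analysis

We now prove Theorem 1. We first increase $b$ by $O(\log n)$, to absorb the constant factors and roundings in the final steps below.

**Nonzero multipliers.** Take $Y_0=W_0$ from stage 1. Then $AW_0=W_0C$, where $C$ has the single eigenvalue $\lambda$. Therefore
$$
\ell(0,m)=-\log|\det C|=L_\lambda . \tag{9}
$$
We may thus take $B_0=\hat L_\lambda$ and ask stage 1 for $t_\lambda=\hat L_\lambda+h_0+1$ bits.

By sect. 2.1, $W_k=Y_k$ is an orthonormal basis of $E_k(\Lambda)$ for $0\le k<m$. The local expansion matrices are
$$
T_k=2^sR_k\quad(k<m),\qquad T_m=2^s(W_0^*Y_m)R_m .
$$
The matrix $W_0^*Y_m$ is unitary, because $Y_m$ also spans $E_0(\Lambda)$, and it is known to error $O(2^{-b})$. Theorem 4 now gives items 2 and 3.

Let $\nu$ be the largest multiplicity. By Lemma 3, transporting all these subspaces costs
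$$
\tilde O\Big(n^2\sum_{\lambda\ne0}g_\lambda\big(L_\lambda+m(s+b)\big)\Big)=\tilde O\big(mn^3(\nu\tau+b)\big). \tag{10}
$$

**The zero multiplier.** If $P$ is singular, we transport the orthogonal complements $F_k=E_k(0)^\perp$ instead. If they are trivial there is nothing to do. The space $F_k$ is the sum of the generalized eigenspaces of $(J^{(k)})^\top$ with nonzero eigenvalues, and $A_k^\top$ maps $F_k$ bijectively onto $F_{k-1}$.

Apply Theorem 4 to the sequence $A_m^\top,\dots,A_1^\top$, starting from $F_m=F_0$. As in (9), the total loss is $\sum_{\lambda\ne0}L_\lambda\le na$. We take $B_0=na$ and ask stage 1 for $E_0(0)$ to $t_0=na+h_0+O(\log n)$ bits.

Complements are formed at the start and at each point by a full Householder factorization. To see that this is stable, let $[Z_1\ Z_2]$ be unitary with $Z_1$ within $\delta\le\frac12$ of an orthonormal basis $W$. Then $(I-WW^*)Z_2$ is within $\delta$ of $Z_2$. By Lemma 2, its $Q$ factor is within $3\delta$ of $Z_2$, and this factor is an orthonormal basis of the complement. The cost for the zero multiplier is $\tilde O(mn^3(n\tau+b))$.

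**Total cost.** The preparation in sect. 4.1 costs $\tilde O(n^4a+n^2b)$. We sum the costs of sect. 4.2 over $\lambda$ by Lemma 3.

If all multipliers are simple, the sum is
$$
\tilde O\Big(n^2\sum_\lambda(t_\lambda+D_\lambda+1)\Big)=\tilde O(n^4a+n^3b).
$$
In general, the column selections cost $\tilde O(n^3\sum_\lambda(D_\lambda+g_\lambda))=\tilde O(n^5a)$. The terms (5) add up to $\tilde O(n^5a+n^3b)$, since $g_\lambda\le n$ and $\sum_\lambda g_\lambda=n$.

As $a=\tilde O(m\tau)$, adding the cost of stage 2 proves (a) and (b). Under (1) we have $L_\lambda\le p$, so we can use sect. 4.3 with $t=p+h_0+3$. Together with (10) for $\nu=1$, this proves (c). ∎

**Stage 2 with fast matrix multiplication.** For simple nonzero multipliers, stage 2 obeys the same bound as building the product tree, whatever the conditioning. Suppose that two $n\times n$ matrices with $c$-bit entries can be multiplied at cost $\tilde O(n^\omega c)$.

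Run the $n$ recursions together. At a node with budgets $B^{(1)},\dots,B^{(n)}$, put
$$
c=\Big\lceil(j-i)s+h+\frac1n\sum_rB^{(r)}\Big\rceil .
$$
Cut the $r$th vector into $O(1+B^{(r)}/c)$ vectors with $c$-bit entries. There are $O(n)$ of these in all, so step 1 costs $\tilde O(n^\omega c)$ for all vectors together. By Lemma 3, the values of $c$ at one depth add up to $O(m(s+h_0))$. Stage 2 then costs $\tilde O(mn^\omega(\tau+b))$.

**The periodic real Schur form.** The first stage of [10] computes a periodic real Schur form. Our algorithm does not need this form, but it can produce it with a forward error bound and in any prescribed order.

**Corollary 5.** *Take a list of $g$ simple nonzero multipliers in which each nonreal one is adjacent to its conjugate. There are real $n\times g$ matrices $W_k$ with orthonormal columns such that $J_kW_{k-1}=W_{k\bmod m}T_k$, where $T_1,\dots,T_{m-1}$ are upper triangular, $T_m$ is quasi-upper triangular, and $T_m\cdots T_1$ carries the listed multipliers in the given order. They can be computed deterministically, with the errors of Theorem 1, at cost $\tilde O(mn^3(n^2\tau+b))$.*

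*Proof.* Let $V$ have the corresponding unit eigenvectors of $A$ as columns. The dual left eigenvectors form a left inverse of $V$, and their norms are
$$
\|\Pi_\lambda\|=\|q_\lambda(A)\|/|q_\lambda(\lambda)|\le2^{D_\lambda}.
$$
So $\sigma_{\min}(V)\ge2^{-n^2(a+1)}/\sqrt n$. Replace each conjugate pair $v,\bar v$ by $\sqrt2\operatorname{Re}v,\ \sqrt2\operatorname{Im}v$, which preserves the singular values.

By Lemma 2 and (5), taking $t=O(n^2a+b)$ gives $W_0=Q(V)$ to error $2^{-na-h_0}$ at cost $\tilde O(n^5a+n^3b)$. We have $PW_0=W_0C$ with $C$ quasi-upper triangular in the given order, and the total loss is at most $na$. Apply Theorem 4 with $B_0=na$, and define the $T_k$ as above. Then $T_m=C(T_{m-1}\cdots T_1)^{-1}$ is quasi-upper triangular. ∎

## 7. Application to the Kuramoto–Sivashinsky equation

In [10] the factors are short-time Jacobians of a Fourier discretization with $n=62$. A reflection or a translation is appended when the orbit closes only up to a symmetry. Once rounded and scaled, these matrices are an input for Theorem 1, which addresses three difficulties of that computation.

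The first is the range of the spectrum. The smallest multiplier reported in [10] is about $e^{-6080.4\times10.25}$, or $2^{-9.0\times10^4}$. By (9), its vector is assigned at least about $9\times10^4$ bits at the root of the tree. For time step $10^{-3}$ there are about $10^4$ factors, so this contraction adds only about nine bits to the average budget at a leaf. The normalization by $2^s$ adds $O(\log n)$ bits per factor.

The second is clustering. The high exponents come in close pairs, which slows the iterations of [10]. The bounds (a) and (b) do not depend on the ratios of the multipliers.

The third is degeneracy. A relative periodic orbit has a double marginal multiplier. If the multiplier remains double after rounding, Theorem 1 returns its plane at every point. If it splits into two simple ones, Corollary 5 with $g=2$ returns an orthonormal basis of the plane they span, however close the two vectors are.

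These guarantees concern the matrices supplied. The errors made in locating the orbit, discretizing the equation and rounding the Jacobians are separate, and the example in sect. 3 shows that they can be strongly amplified.

## 8. Conclusion and future work

The Floquet multipliers and the Floquet subspaces at all points of a cycle can be computed to any prescribed forward accuracy, for every input, in time nearly linear in the number of factors. This replaces the iterations of [10], which have no error bound, and the quadratic cost of the known exact approaches.

We do not claim that the dependence on $n$ is optimal. For simple nonzero multipliers, the only part that costs more than the product tree is the eigenproblem at the base point, so a faster solution of that problem would carry over through Theorem 4. We have not treated Jordan chains inside a defective Floquet subspace. The practical speed of the method also remains to be tested.
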